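\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\pr}{\textnormal{pr}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\lo}{\underline}
\newcommand{\up}{\overline}
\allowdisplaybreaks

\title{\bf Simultaneous measurement errors in the binary instrumental variable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complier average causal effect when the instrumental variable, the treatment and the outcome may all be misclassified. Closed-form sharp bounds have been available when only one of them is. For independent non-differential errors in all three, we give the identified set in closed form, under arbitrary interval restrictions on the sensitivities and specificities of the treatment and outcome. We also give necessary and sufficient testable conditions. Extensions cover multi-valued instruments, discrete covariates, non-binary measurements and one-sided noncompliance. We then allow arbitrary dependence between the errors of the treatment and outcome. The sharp lower bound on a positive effect remains explicit and positive, and the sharp upper bound becomes one. If the error of the instrument may also depend on the other errors, the data carry no information about the effect.

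\medskip
\noindent{\bf Keywords:} Complier average causal effect; Dependent errors; Misclassification; Partial identification; Sharp bound
\end{abstract}

\section{Introduction}

A binary instrumental variable identifies the average causal effect among compliers under monotonicity and an exclusion restriction (Imbens and Angrist, 1994; Angrist et al., 1996). This requires accurate records. In surveys and health databases, several variables are often misclassified at once, and errors made by the same respondent may be dependent (Kristensen, 1992).

Jiang and Ding (2020) express the bias from non-differential errors through the sensitivities and specificities. They derive closed-form sharp bounds when only the outcome, or only the treatment, is mismeasured, and leave simultaneous errors to numerical optimization. Ura (2018), DiTraglia and Garc\'ia-Jimeno (2019), Tommasi and Zhang (2024) and Ban et al.\ (2021) study a misclassified treatment with a correctly measured outcome. Chalak (2017) studies a mismeasured instrument. Finkelstein et al.\ (2021) and Duarte et al.\ (2024) compute bounds for discrete models by linear and polynomial programming.

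We solve the simultaneous problem in closed form. Theorem~\ref{thm:main} contains Theorems 2 and 3 of Jiang and Ding (2020) as special cases, and covers every pattern of mismeasured variables. Theorems~\ref{thm:multi}--\ref{thm:strong} treat multi-valued instruments with covariates, general measurements and one-sided noncompliance. Theorem~\ref{thm:dep} removes the independence between the errors of the treatment and outcome. To our knowledge these bounds are new. Proofs are in the Supplementary material. References to numbered results and examples of Jiang and Ding (2020) are to the arXiv version of June 2019.

\section{Notation and assumptions}

Let $Z$, $D$ and $Y$ be the binary instrument, treatment and outcome, with potential values $D_z$ and $Y_z$ under $Z=z$. Write $U=a,n,c$ when $(D_1,D_0)=(1,1),(0,0),(1,0)$, respectively. The target is $\tau_c=E(Y_1-Y_0\mid U=c)$. We observe only the binary measurements $(Z',D',Y')$, and both values of $Z'$ have positive probability.

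\begin{assumption}\label{as:iv}
$Z\ind(Y_1,Y_0,D_1,D_0)$, $D_1\ge D_0$, and $E(Y_1-Y_0\mid U=u)=0$ for $u=a,n$.
\end{assumption}

\begin{assumption}\label{as:nd}
Given $(Z,D,Y)$, the measurements $Z'$, $D'$ and $Y'$ are mutually independent, and the distribution of each depends only on its own true value.
\end{assumption}

These are the assumptions of Jiang and Ding (2020). Define
\[
\alpha_d=\pr(D'=1\mid D=d),\qquad \beta_y=\pr(Y'=1\mid Y=y),\qquad \theta=(\alpha_0,\alpha_1,\beta_0,\beta_1).
\]
Thus $\alpha_1,\beta_1$ are sensitivities and $1-\alpha_0,1-\beta_0$ are specificities. Throughout, $r_D=\alpha_1-\alpha_0>0$ and $r_Y=\beta_1-\beta_0>0$.

For the observed distribution, let $p_z(d,y)=\pr(D'=d,Y'=y\mid Z'=z)$. Let $\bar d_z$, $\bar y_z$ and $\gamma_z$ be the means and the covariance of $D'$ and $Y'$ given $Z'=z$. Put
\[
\delta=\bar d_1-\bar d_0,\qquad \varepsilon=\bar y_1-\bar y_0,\qquad \tau_c'=\varepsilon/\delta,\qquad \kappa=\{p_1(1,1)-p_0(1,1)\}/\delta .
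\]
We assume $\delta\neq0$ and label $Z'$ so that $\delta>0$. Theorem 1 of Jiang and Ding (2020) states that
\begin{equation}\label{eq:bias}
\tau_c=\tau_c'\,r_D/r_Y .
\end{equation}
Hence $\tau_c=0$ if $\tau_c'=0$, and relabelling the outcome turns $\tau_c'<0$ into $\tau_c'>0$.

A parameter value is \emph{compatible} if it arises from a distribution that satisfies the stated assumptions and reproduces the observed distribution. The \emph{identified set} consists of all compatible values. We write $x^+=\max(x,0)$ and $x^-=(-x)^+$, and use the conventions $0/0=0$ and $x/0=\pm\infty$ for $x\ne0$.

\section{Compatible sensitivities and specificities}\label{sec:rates}

We first remove the error of $Z$ from the problem. Without measurement errors, the model is characterized by the inequalities
\begin{equation}\label{eq:bp}
q_1(1,y)\ge q_0(1,y),\qquad q_0(0,y)\ge q_1(0,y)\qquad(y=0,1)
\end{equation}
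on the distribution $q_z$ of $(D,Y)$ in arm $z$ (Balke and Pearl, 1997; Kitagawa, 2015). The following lemma records the familiar fact that a proxy of an instrument is again an instrument; see also Chalak (2017).

\begin{lemma}\label{lem:z}
Suppose that Assumption~\ref{as:iv} holds, $Z'\ind(D,Y)\mid Z$, and $E(D\mid Z'=1)>E(D\mid Z'=0)$. Then $q_z(d,y)=\pr(D=d,Y=y\mid Z'=z)$ satisfies \eqref{eq:bp}, and its Wald ratio is $\tau_c$. Conversely, any two distributions satisfying \eqref{eq:bp} arise under Assumption~\ref{as:iv} with $Z=Z'$.
\end{lemma}

Define the observable functions
\[
\ell(t)=\kappa-\tau_c't,\qquad h_z(t)=\bar y_z+\frac{\gamma_z}{\bar d_z-t}\qquad(z=0,1).
\]

\begin{theorem}\label{thm:rates}
Under Assumptions~\ref{as:iv} and~\ref{as:nd}, a vector $\theta\in[0,1]^4$ with $r_D,r_Y>0$ is compatible if and only if
\begin{equation}\label{eq:rates}
\alpha_0\le\bar d_0,\qquad \alpha_1\ge\bar d_1,\qquad \ell(\alpha_0),\ \ell(\alpha_1),\ h_0(\alpha_0),\ h_1(\alpha_1)\in[\beta_0,\beta_1].
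\end{equation}
The same vectors are compatible if $Z$ is known to be correctly measured.
\end{theorem}

When $Z'=Z$, the four values in \eqref{eq:rates} are the means of $Y'$ among treated compliers, untreated compliers, always-takers and never-takers. Conditions \eqref{eq:rates} couple the two sets of error rates, so $r_D$ and $r_Y$ cannot be bounded separately without loss.

\section{Bounds on $\tau_c$ with simultaneous measurement errors}\label{sec:main}

We allow prior restrictions
\begin{equation}\label{eq:box}
\lo\alpha_d\le\alpha_d\le\up\alpha_d,\qquad \lo\beta_y\le\beta_y\le\up\beta_y\qquad(d,y=0,1),
\end{equation}
given by arbitrary nonempty closed subintervals of $[0,1]$. Taking all four to be $[0,1]$ imposes nothing. Degenerate intervals describe correct measurement or one-sided misreporting. For $\tau_c'>0$, define
\begin{align*}
V_D&=\max\Big\{\lo\alpha_0,\frac{\kappa-\up\beta_1}{\tau_c'}\Big\},&
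N_D&=\min\Big\{\up\alpha_0,\ \bar d_0-\frac{\gamma_0^+}{\up\beta_1-\bar y_0},\ \bar d_0-\frac{\gamma_0^-}{\bar y_0-\lo\beta_0}\Big\},\\
U_D&=\min\Big\{\up\alpha_1,\frac{\kappa-\lo\beta_0}{\tau_c'}\Big\},&
M_D&=\max\Big\{\lo\alpha_1,\ \bar d_1+\frac{\gamma_1^+}{\bar y_1-\lo\beta_0},\ \bar d_1+\frac{\gamma_1^-}{\up\beta_1-\bar y_1}\Big\},
\end{align*}
and
\[
M_Y=\max\{\lo\beta_1,\ell(V_D),h_0(V_D),h_1(U_D)\},\qquad
N_Y=\min\{\up\beta_0,\ell(U_D),h_0(V_D),h_1(U_D)\}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\tau_c'>0$. Assumptions~\ref{as:iv} and~\ref{as:nd} and the restrictions \eqref{eq:box} are compatible with the observed distribution if and only if
\begin{equation}\label{eq:test}
\lo\beta_0\le\bar y_0,\qquad \bar y_1\le\up\beta_1,\qquad V_D\le N_D,\qquad M_D\le U_D .
\end{equation}
In that case the identified set for $\tau_c$ is the interval
\[
\tau_c'\times\frac{M_D-N_D}{\up\beta_1-\lo\beta_0}\ \le\ \tau_c\ \le\ \tau_c'\times\frac{U_D-V_D}{M_Y-N_Y}.
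\]
\end{theorem}

The upper bound is the main point. Increasing $r_D$ can force $r_Y$ to increase, so the two compete in \eqref{eq:bias}. The proof shows that this trade-off always favours the largest possible $r_D$.

Without prior restrictions,
\begin{equation}\label{eq:MN}
M_D=\max_y\pr(D'=1\mid Y'=y,Z'=1),\qquad N_D=\min_y\pr(D'=1\mid Y'=y,Z'=0),
\end{equation}
where null conditioning events are omitted. Theorem~\ref{thm:main} then compares with the single-error models as follows.

\begin{corollary}\label{cor}
Suppose that $\tau_c'>0$ and there are no prior restrictions.
\begin{itemize}
\item[(a)] The testable conditions and the sharp lower bound are the same as when only $D$ is mismeasured.
\item[(b)] If $(p_0,p_1)$ satisfies \eqref{eq:bp}, the identified set is the union of the identified sets obtained when only $D$, and when only $Y$, is mismeasured.
\end{itemize}
\end{corollary}

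If $(p_0,p_1)$ violates \eqref{eq:bp}, the upper bound need not come from either single-error model; see Example~\ref{eg:flu}.

\section{Results for general instruments and measurements}\label{sec:general}

\subsection{Multi-valued instruments and covariates}

Let $X$ be a covariate with finitely many values. Let $Z$ and $Z'$ take values in $\{0,\ldots,K\}$, with every value of $(X,Z')$ having positive probability. Write $Y(d)$ for the potential outcome under treatment $d$, so that $Y=Y(D)$.

\begin{assumption}\label{as:multi}
Within each stratum of $X$: $Z\ind\{D_0,\ldots,D_K,Y(0),Y(1)\}$; $D_0\le\cdots\le D_K$; Assumption~\ref{as:nd} holds; and $\pr(Z\ge k\mid Z'=j,X)$ is nondecreasing in $j$ for every $k$. The vector $\theta$ is common to all strata.
\end{assumption}

Comparing $Z'=j$ with $Z'=j-1$ in stratum $x$ defines $\delta_{xj}$, $\tau'_{xj}$ and $\ell_{xj}$ as before. Assume that every $\delta_{xj}>0$ and some $\tau'_{xj}\neq0$. Let $\tau_{xj}$ be the corresponding Wald ratio of the true $(D,Y)$. If $Z'=Z$ or $K=1$, then $\tau_{xj}=E\{Y(1)-Y(0)\mid D_j>D_{j-1},X=x\}$. In general it is a weighted average of such effects. Define $h_{0x}$ from the arm $Z'=0$ and $h_{1x}$ from the arm $Z'=K$ of stratum $x$, and let $\bar d_{x0}$ and $\bar d_{xK}$ be the means of $D'$ in these arms.

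Define
\begin{align*}
\mathcal A_0&=\{t\in[\lo\alpha_0,\up\alpha_0]:\ t\le\bar d_{x0}\text{ and }\ell_{xj}(t),h_{0x}(t)\in[\lo\beta_0,\up\beta_1]\text{ for all }x,j\},\\
\mathcal A_1&=\{t\in[\lo\alpha_1,\up\alpha_1]:\ t\ge\bar d_{xK}\text{ and }\ell_{xj}(t),h_{1x}(t)\in[\lo\beta_0,\up\beta_1]\text{ for all }x,j\}.
\end{align*}
Each function here is monotone on the relevant range, so these sets are closed intervals, found by solving linear inequalities. When they are nonempty, write $\mathcal A_0=[V_D,N_D]$ and $\mathcal A_1=[M_D,U_D]$. For $d=0,1$, put
\[
T_d(t)=\max_{x,j}\{\lo\beta_1,\ell_{xj}(t),h_{dx}(t)\},\qquad B_d(t)=\min_{x,j}\{\up\beta_0,\ell_{xj}(t),h_{dx}(t)\},
\]
and
\[
R(\alpha_0,\alpha_1)=\frac{\alpha_1-\alpha_0}{\max\{T_0(\alpha_0),T_1(\alpha_1)\}-\min\{B_0(\alpha_0),B_1(\alpha_1)\}}.
\]

Let $\mathcal G_1$ consist of the functions $\ell_{xj}$ and $h_{1x}$ and the constants $T_0(V_D)$ and $B_0(V_D)$. Let $\mathcal G_0$ consist of the functions $\ell_{xj}$ and $h_{0x}$ and the constants $T_1(U_D)$ and $B_1(U_D)$. Let $\mathcal C_d$ contain the endpoints of $\mathcal A_d$ and the points of $\mathcal A_d$ at which some $\ell_{xj}$ meets a member of $\mathcal G_d$ not identical to it. The sets $\mathcal C_d$ are finite, and their elements solve linear or quadratic equations.

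\begin{theorem}\label{thm:multi}
Assumption~\ref{as:multi} and the restrictions \eqref{eq:box} are compatible with the observed distribution if and only if $\mathcal A_0$ and $\mathcal A_1$ are nonempty. The joint identified set for $(\tau_{xj})$ is then $\{\lambda\,(\tau'_{xj}):\lambda_L\le\lambda\le\lambda_U\}$, where
\[
\lambda_L=\frac{M_D-N_D}{\up\beta_1-\lo\beta_0},\qquad
\lambda_U=\max\Big\{\max_{t\in\mathcal C_1}R(V_D,t),\ \max_{t\in\mathcal C_0}R(t,U_D)\Big\}.
\]
If no two of the $\tau'_{xj}$ have strictly opposite signs, then $\lambda_U=R(V_D,U_D)$.
\end{theorem}

With opposite signs, the simpler formula can fail and square roots are unavoidable. Take $K=2$, no covariates and no prior restrictions. Let the probabilities of $(D',Y')=(1,1),(1,0),(0,1),(0,0)$ in the three arms be
\begin{equation}\label{eq:irr}
(6,4,54,36)/100,\qquad(12,8,53,27)/100,\qquad(16,14,44,26)/100 .
\end{equation}
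Then $R(V_D,U_D)=5/4$, but $\lambda_U=(\sqrt{17}-1)/2$. Hence no formula built from maxima, minima and rational functions with rational coefficients gives the sharp bound in general.

\subsection{Non-binary measurements}

Return to a binary instrument without covariates. Suppose that the binary $D$ and $Y$ are measured by $D^*$ and $Y^*$ with values in arbitrary measurable spaces, such as biomarkers or vectors of repeated reports. Let $D'$ and $Y'$ be binary functions of $D^*$ and $Y^*$, respectively, with $r_D,r_Y>0$, and suppose that $\varepsilon\ne0$.

Let $P_z$, $F_z$ and $G_z$ be the distributions of $(D^*,Y^*)$, $D^*$ and $Y^*$ given $Z'=z$. Put $\dot F=(F_1-F_0)/\delta$, $\dot G=(G_1-G_0)/\varepsilon$, and
\[
F(t)=F_0+(t-\bar d_0)\dot F,\qquad G(t)=G_0+(t-\bar y_0)\dot G .
\]
Let $I_D$ and $I_Y$ be the sets of $t$ for which $F(t)$ and $G(t)$, respectively, are nonnegative measures. Both are closed subintervals of $[0,1]$. This parametrization is standard for two-component mixtures (Henry et al., 2014).

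\begin{theorem}\label{thm:proxy}
Suppose that Assumption~\ref{as:iv} holds and Assumption~\ref{as:nd} holds for $(Z',D^*,Y^*)$. Then $\theta$ is compatible with the distribution of $(Z',D^*,Y^*)$ if and only if \eqref{eq:rates} holds, $\alpha_0,\alpha_1\in I_D$, $\beta_0,\beta_1\in I_Y$, and
\begin{equation}\label{eq:tensor}
P_z=F_z\otimes G_z+\gamma_z\,\dot F\otimes\dot G\qquad(z=0,1).
\end{equation}
\end{theorem}

Condition \eqref{eq:tensor} is testable and does not involve $\theta$. When it holds, Theorem~\ref{thm:main} gives the sharp bounds after the ranges in \eqref{eq:box} are intersected with $I_D$ and $I_Y$.

\section{Results under strong monotonicity}\label{sec:strong}

When controls cannot obtain the treatment, they are not recorded as treated. The error of $D$ then depends on $Z$, and we modify Assumption~\ref{as:nd} as in Jiang and Ding (2020, \S5). In this section $\alpha_d$ refers to the arm $Z=1$, and there are no prior restrictions.

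\begin{assumption}\label{as:strong}
$D_0=0$, and Assumption~\ref{as:nd} holds except that $\pr(D'=1\mid Z,D,Y)=Z\alpha_D$.
\end{assumption}

Keep $\tau_c'=\varepsilon/\delta$ and $M_D$ from \eqref{eq:MN}, and define
\[
\nu=\pr(Y'=1\mid D'=1,Z'=1),\qquad U_D^{\rm m}=\min(1,\nu/\tau_c'),\qquad \zeta=\bar d_1+(\nu-\bar y_1)/\tau_c' .
\]

\begin{theorem}\label{thm:strong}
Suppose that $\tau_c'>0$. Assumptions~\ref{as:iv} and~\ref{as:strong} are compatible with the observed distribution if and only if $p_0(1,1)=\nu\bar d_0$ and $M_D\le U_D^{\rm m}$. The identified set is then
\[
\tau_c'M_D\ \le\ \tau_c\ \le\ \frac{U_D^{\rm m}-\bar d_1}{\max(U_D^{\rm m},\zeta)-\min(\bar d_1,\zeta)},
\]
where the upper bound is read as $1$ if $\zeta=\bar d_1$.
\end{theorem}

The upper bound can be below one even though all three variables are mismeasured. It follows that the upper bound of one in Theorem 5 of Jiang and Ding (2020), where only $D$ is mismeasured, is not always sharp. In that smaller model with $\gamma_1>0$, the sharp upper bound is
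\begin{equation}\label{eq:Donly}
\min\big[1,\ \varepsilon\{1+(1-\bar d_1)(1-\bar y_1)/\gamma_1\}\big].
\end{equation}

\section{Bounds on $\tau_c$ with dependent measurement errors}\label{sec:dep}

Identity \eqref{eq:bias} does not need the errors of $D$ and $Y$ to be independent. It holds under the following weakening of Assumption~\ref{as:nd}. We impose no prior restrictions in this section.

\begin{assumption}\label{as:dep}
$Z'\ind(D,Y,D',Y')\mid Z$, $\pr(D'=1\mid Z,D,Y)=\alpha_D$, and $\pr(Y'=1\mid Z,D,Y)=\beta_Y$.
\end{assumption}

Suppose that all $p_z(d,y)>0$, and define
\[
(a_z,b_z,c_z)=\begin{cases}\big(p_z(1,1),\ p_z(0,0),\ p_z(1,0)p_z(0,1)\big),&\gamma_z\ge0,\\[2pt]
\big(p_z(0,1),\ p_z(1,0),\ p_z(0,0)p_z(1,1)\big),&\gamma_z<0,\end{cases}
\]
\[
\phi(s)=\max_{z=0,1}\Big\{b_z-\frac{c_z}{(a_z-s)^+}\Big\}^+,\qquad
\psi(t)=\max_{z=0,1}\Big\{a_z-\frac{c_z}{(b_z-t)^+}\Big\}^+ .
\]
Let $s_1=\psi(1-\bar y_1)$ and $s_2=\min\{\psi(0),\bar y_0\}$. Let $\mathcal S$ consist of $s_1$, $s_2$ and the roots in $[s_1,s_2]$ of
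\begin{equation}\label{eq:quad}
(b_0-b_1)(a_0-s)(a_1-s)=c_0(a_1-s)-c_1(a_0-s),
\end{equation}
ignoring \eqref{eq:quad} if it is an identity. Thus $\mathcal S$ has at most four elements.

\begin{theorem}\label{thm:dep}
Suppose that $\tau_c'>0$ and all $p_z(d,y)>0$. Under Assumptions~\ref{as:iv} and~\ref{as:dep}, the identified set is
\[
\frac{\varepsilon}{1-\sigma}\ \le\ \tau_c\ \le\ 1,\qquad \sigma=\min_{s\in\mathcal S}\{s+\phi(s)\},
\]
and it is never empty. It is unchanged if we also assume $(D',Y')\ind Z\mid(D,Y)$.
\end{theorem}

The proof shows that every compatible value of $\tau_c$ is also compatible with perfect compliance, because dependent errors can absorb the noncompliers. The lower bound exceeds the observed intention-to-treat effect $\varepsilon$ unless $\gamma_0=\gamma_1=0$. Independence of the two errors is therefore unnecessary for a positive lower bound, but without it the upper bound and the testable conditions of Theorem~\ref{thm:main} are lost.

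\section{Illustrations}

We reanalyse the three data sets tabulated by Jiang and Ding (2020). Counts are in the order $(D',Y')=(1,1),(1,0),(0,1),(0,0)$. All bounds are plug-in estimates and ignore sampling uncertainty.

\begin{example}
In the aneurysm repair trial of the IMPROVE Trial Investigators (2014), the counts are $(107,42,68,42)$ for $Z'=1$ and $(24,8,131,79)$ for $Z'=0$. They give $\tau_c'=0.079$, which differs from the value $0.131$ reported by Jiang and Ding (2020). With simultaneous errors, Theorem~\ref{thm:main} gives $[0.041,0.602]$. If the sensitivities and specificities of $D'$ and $Y'$ are at least $0.9$, it gives $[0.064,0.099]$. With dependent errors, Theorem~\ref{thm:dep} gives $[0.038,1]$, so the lower bound changes little.
\end{example}

\begin{example}\label{eg:flu}
In the influenza study of Hirano et al.\ (2000), let $Y=1$ denote no hospitalization. The counts are $(424,31,944,85)$ and $(237,30,1041,99)$, and $\tau_c'=0.116$. They violate \eqref{eq:bp}, so errors in $Y$ alone cannot explain them. However, \eqref{eq:test} holds with $(V_D,N_D,M_D,U_D)=(0.032,0.185,0.310,1)$. A false positive rate of just over $3\%$ for vaccination therefore explains the violation. Jiang and Ding (2020) conclude otherwise from the value $8.676=\kappa/\tau_c'$, but this value is an upper bound on the sensitivity and not a lower bound. The bounds are $[0.014,0.112]$ if only $D$ is mismeasured, and $[0.014,0.961]$ with simultaneous errors.
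\end{example}

\begin{example}
In the vitamin A trial of Sommer and Zeger (1991), the counts are $(9663,12,2385,34)$ and $(0,0,11514,74)$, and strong monotonicity holds. Theorem~\ref{thm:strong} gives $[0.0026,0.252]$. If only $D$ is mismeasured, \eqref{eq:Donly} lowers the previously reported upper bound from $1$ to $0.0035$.
\end{example}

\section{Discussion}

\subsection{Dependence involving the error of $Z$}

The first condition in Assumption~\ref{as:dep} cannot be dropped. Suppose only that each measurement depends on $(Z,D,Y)$ through its own true value, with no restriction on the dependence among the three errors. Let $p(z',d',y')$ be any observed distribution with positive cells, and take any true distribution satisfying Assumption~\ref{as:iv}. Given $(Z,D,Y)$, draw the measurements from
\[
p(z',d',y')+\frac{\eta}{4}\{(Z-EZ)(2z'-1)+(D-ED)(2d'-1)+(Y-EY)(2y'-1)\}.
\]
For small $\eta>0$ this is a probability distribution, and it averages to $p$. Under it, $\pr(D'=1\mid Z,D,Y)=\pr(D'=1)+\eta(D-ED)$, and similarly for $Z'$ and $Y'$. Each measurement is thus non-differential and informative, yet every $\tau_c\in[-1,1]$ is compatible.

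\subsection{Remaining questions}

Theorems~\ref{thm:strong} and~\ref{thm:dep} concern a binary instrument without prior restrictions, and we have not extended them to the setting of Theorem~\ref{thm:multi}. We have also not treated sampling uncertainty. The union of the identified sets over a confidence region for the observed distribution is a valid confidence set for $\tau_c$, but it may be conservative.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\bigskip
\begin{center}{\LARGE\bf Supplementary Material}\end{center}

Sections S1--S5 prove the results of \S\S\ref{sec:rates}--\ref{sec:dep}, in that order.

\section{Compatible sensitivities and specificities}

\begin{proof}[Proof of Lemma~\ref{lem:z}]
Let $\rho=\pr(Z=1\mid Z'=1)-\pr(Z=1\mid Z'=0)$. By the conditional independence and Assumption~\ref{as:iv},
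\[
q_1(1,y)-q_0(1,y)=\rho\,\pr(U=c,Y_1=y),\qquad q_0(0,y)-q_1(0,y)=\rho\,\pr(U=c,Y_0=y).
\]
Summing the first identity over $y$ gives $\rho\,\pr(U=c)>0$. Hence $\rho>0$, \eqref{eq:bp} holds, and the Wald ratio is $\tau_c$.

Conversely, set $\pr(U=a,Y_0=Y_1=y)=q_0(1,y)$ and $\pr(U=n,Y_0=Y_1=y)=q_1(0,y)$. Define $\pr(U=c,Y_1=y)$ and $\pr(U=c,Y_0=y)$ by the display with $\rho=1$. These two measures are nonnegative and have the same mass, so they can be coupled. Draw $Z=Z'$ independently of the potential values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Fix $\theta$. Let $f_1=(D'-\alpha_0)/r_D$, $f_0=1-f_1$, $g_1=(Y'-\beta_0)/r_Y$ and $g_0=1-g_1$. Under Assumption~\ref{as:nd}, $E(f_dg_y\mid Z,Z',D,Y)=1(D=d,Y=y)$. The linear map from the distribution of $(D,Y)$ to that of $(D',Y')$ is therefore invertible, and the only candidate for $q_z$ is
\[
q_z(d,y)=E(f_dg_y\mid Z'=z).
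\]
It sums to one and has first stage $\delta/r_D>0$. By Lemma~\ref{lem:z}, $\theta$ is compatible if and only if $q_0,q_1$ are nonnegative and satisfy \eqref{eq:bp}, and in that case we may take $Z=Z'$. Equivalently, the following eight quantities are nonnegative:
\begin{align*}
r_Dr_Y\,q_0(1,1)&=\gamma_0+(\bar d_0-\alpha_0)(\bar y_0-\beta_0),\\
r_Dr_Y\,q_0(1,0)&=-\gamma_0+(\bar d_0-\alpha_0)(\beta_1-\bar y_0),\\
r_Dr_Y\,q_1(0,1)&=-\gamma_1+(\alpha_1-\bar d_1)(\bar y_1-\beta_0),\\
r_Dr_Y\,q_1(0,0)&=\gamma_1+(\alpha_1-\bar d_1)(\beta_1-\bar y_1),\\
r_Dr_Y\{q_1(1,1)-q_0(1,1)\}&=\delta\{\ell(\alpha_0)-\beta_0\},\\
r_Dr_Y\{q_1(1,0)-q_0(1,0)\}&=\delta\{\beta_1-\ell(\alpha_0)\},\\
r_Dr_Y\{q_0(0,1)-q_1(0,1)\}&=\delta\{\ell(\alpha_1)-\beta_0\},\\
r_Dr_Y\{q_0(0,0)-q_1(0,0)\}&=\delta\{\beta_1-\ell(\alpha_1)\}.
\end{align*}
The last four are nonnegative exactly when $\ell(\alpha_0),\ell(\alpha_1)\in[\beta_0,\beta_1]$.

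The first two sum to $(\bar d_0-\alpha_0)r_Y$, which forces $\alpha_0\le\bar d_0$. If $\alpha_0<\bar d_0$, they are nonnegative exactly when $h_0(\alpha_0)\in[\beta_0,\beta_1]$. If $\alpha_0=\bar d_0$, they are nonnegative exactly when $\gamma_0=0$. This agrees with \eqref{eq:rates} by our conventions, because every compatible $\theta$ satisfies
\begin{equation}\label{eq:mean}
\bar y_z=E(\beta_Y\mid Z'=z)\in[\beta_0,\beta_1].
\end{equation}
The third and fourth quantities are handled in the same way.
\end{proof}

\section{Bounds with simultaneous measurement errors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $\theta$ admissible if it is compatible and satisfies \eqref{eq:box}. By \eqref{eq:mean}, the first two conditions in \eqref{eq:test} are necessary. Assume them from now on.

By Theorem~\ref{thm:rates}, enlarging $[\beta_0,\beta_1]$ within \eqref{eq:box} preserves admissibility. So $(\alpha_0,\alpha_1)$ is part of an admissible vector if and only if $(\alpha_0,\alpha_1,\lo\beta_0,\up\beta_1)$ is admissible. Since $\ell$ is decreasing, the conditions on $\ell$ in \eqref{eq:rates} reduce to $\ell(\alpha_0)\le\up\beta_1$ and $\ell(\alpha_1)\ge\lo\beta_0$. Solving these and the conditions on $h_0$ and $h_1$ gives exactly
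\begin{equation}\label{eq:rect}
V_D\le\alpha_0\le N_D,\qquad M_D\le\alpha_1\le U_D .
\end{equation}
This proves the criterion \eqref{eq:test}. It also shows that the minimum of $r_D/r_Y$ is attained at $(N_D,M_D,\lo\beta_0,\up\beta_1)$. Every admissible vector is joined by an admissible segment to the rectangle \eqref{eq:rect} with $(\beta_0,\beta_1)=(\lo\beta_0,\up\beta_1)$. The admissible set is therefore connected, and by \eqref{eq:bias} the identified set is an interval.

For $(\alpha_0,\alpha_1)$ in \eqref{eq:rect}, the shortest admissible $[\beta_0,\beta_1]$ is $[B,T]$, where
\[
T=\max\{\lo\beta_1,\ell(\alpha_0),h_0(\alpha_0),h_1(\alpha_1)\},\qquad B=\min\{\up\beta_0,\ell(\alpha_1),h_0(\alpha_0),h_1(\alpha_1)\}.
\]
Move $\alpha_0$ down to $V_D$ and $\alpha_1$ up to $U_D$, and let $s=(\alpha_0-V_D)+(U_D-\alpha_1)$. The value of $h_z$ moves toward $\bar y_z$, which lies in $[B,T]$ by \eqref{eq:mean}. So both values stay in $[B,T]$. Consequently
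\[
M_Y\le T+\tau_c'(\alpha_0-V_D),\qquad N_Y\ge B-\tau_c'(U_D-\alpha_1).
\]
Because $T-B\ge\ell(\alpha_0)-\ell(\alpha_1)=\tau_c'r_D$, we obtain
\[
\frac{U_D-V_D}{M_Y-N_Y}\ \ge\ \frac{r_D+s}{T-B+\tau_c's}\ \ge\ \frac{r_D}{T-B}.
\]
The maximum of $r_D/r_Y$ is thus attained at the admissible vector $(V_D,U_D,N_Y,M_Y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Formula \eqref{eq:MN} follows from $\pr(D'=1\mid Y'=1,Z'=z)=\bar d_z+\gamma_z/\bar y_z$ and $\pr(D'=1\mid Y'=0,Z'=z)=\bar d_z-\gamma_z/(1-\bar y_z)$.

Condition \eqref{eq:test} and the lower bound involve the restrictions on $(\beta_0,\beta_1)$ only through $(\lo\beta_0,\up\beta_1)$. This pair is $(0,1)$ in both models, which proves (a).

In (b), $\theta=(0,1,0,1)$ is compatible, so $V_D=0$ and $U_D=1$. By Theorem~\ref{thm:main}, the two single-error sets are $[\tau_c'(M_D-N_D),\tau_c']$ and $[\tau_c',\tau_c'/(M_Y-N_Y)]$. Their union is the set for simultaneous errors.
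\end{proof}

\section{General instruments and measurements}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
First, we characterize compatibility. Fix a stratum and let $q_j(d,y)=\pr(D=d,Y=y\mid Z'=j)$. Given the true $Z=k$, the probability of $(D,Y)=(1,y)$ is nondecreasing in $k$ and that of $(0,y)$ is nonincreasing. Since $Z$ is stochastically increasing in $Z'$, the $q_j$ are monotone in the same way.

Conversely, any such monotone family arises with $Z=Z'$. Give always-takers the outcome measure $q_0(1,\cdot)$ and never-takers $q_K(0,\cdot)$. Give units with $D_j>D_{j-1}$ the measures $q_j(1,\cdot)-q_{j-1}(1,\cdot)$ for $Y(1)$ and $q_{j-1}(0,\cdot)-q_j(0,\cdot)$ for $Y(0)$.

We now apply the identities in the proof of Theorem~\ref{thm:rates} to the extreme arms and to adjacent pairs. They show that $\theta$ is compatible if and only if, for all $x$, $j$ and $d$,
\[
\alpha_0\le\bar d_{x0},\qquad\alpha_1\ge\bar d_{xK},\qquad \ell_{xj}(\alpha_d),\ h_{dx}(\alpha_d)\in[\beta_0,\beta_1].
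\]
Moreover, $\tau_{xj}=\tau'_{xj}r_D/r_Y$. The compatibility criterion, the value of $\lambda_L$ and connectedness follow as for Theorem~\ref{thm:main}. Also $\lambda_U$ is the maximum of the continuous function $R$ on $\mathcal A_0\times\mathcal A_1$.

Second, we reduce this maximization to two edges. Write $T=\max\{T_0(\alpha_0),T_1(\alpha_1)\}$ and $B=\min\{B_0(\alpha_0),B_1(\alpha_1)\}$. Let $k_+=\max_{x,j}(\tau'_{xj})^+$, $k_-=\max_{x,j}(\tau'_{xj})^-$ and $k=\max(k_+,k_-)>0$. Then $T-B\ge k(\alpha_1-\alpha_0)$, which gives the following rule:
\begin{equation}\label{eq:rule}
\text{if $\alpha_1-\alpha_0$ grows by $s\ge0$ and $T-B$ grows by at most $ks$, then $R$ does not decrease.}
\end{equation}
Decrease $\alpha_0$ by $u\ge0$ and increase $\alpha_1$ by $v\ge0$ within $\mathcal A_0\times\mathcal A_1$. Each $h_{dx}$ moves toward a mean of $Y'$, and so stays in the old interval $[B,T]$. Hence $T-B$ grows by at most
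\[
\max(k_+u,k_-v)+\max(k_-u,k_+v).
\]
This is at most $k(u+v)$ if $k_+k_-=0$, which proves the last claim of the theorem. It is also at most $k(u+v)$ whenever $u=v$. We may therefore move both coordinates outward at equal speed until $\alpha_0=V_D$ or $\alpha_1=U_D$, without decreasing $R$.

Third, we maximize on the edge $\alpha_0=V_D$; the other edge is symmetric. Consider an open interval between consecutive points of $\mathcal C_1$. On it, each difference between a line $\ell_{xj}$ and a member of $\mathcal G_1$ is identically zero or has no zero. So either $T$ equals one line throughout the interval, or $T$ exceeds every line throughout.

In the first case, $T$ has slope at most $k$. In the second, $T$ is the maximum of a constant and the $h_{1x}$. It is then nonincreasing in $\alpha_1$, because each $h_{1x}$ moves toward a mean that is at most $T$. Similarly, $B$ is either a line or nondecreasing.

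If both $T$ and $B$ are lines, then $R$ is a ratio of affine functions with positive denominator, and hence monotone. Otherwise $T-B$ grows at rate at most $k$, and $R$ is nondecreasing by \eqref{eq:rule}. In all cases, continuity puts a maximum at a point of $\mathcal C_1$.
\end{proof}

\begin{proof}[Verification for \eqref{eq:irr}]
Here $\ell_1(t)=0.6-t/2$, $\ell_2(t)=0.4+t/2$, $h_0(t)=0.6$ and $h_1(t)=0.6+0.02/(t-0.3)$. Thus $\mathcal A_0=[0,0.1]$, $\mathcal A_1=[0.35,1]$ and $R(0,1)=5/4$. Since $\alpha_0\ge0$,
\[
\frac1R\ \ge\ \frac{\max\{\ell_2(\alpha_1),h_1(\alpha_1)\}-\ell_1(\alpha_1)}{\alpha_1}
=\max\Big\{1-\frac{0.2}{\alpha_1},\ \frac12+\frac{0.02}{\alpha_1(\alpha_1-0.3)}\Big\}.
\]
The first term increases in $\alpha_1$ and the second decreases. They meet at $t^*=(7+\sqrt{17})/20$, and equality holds at $(0,t^*)$. Hence $\lambda_U=t^*/(t^*-0.2)=(\sqrt{17}-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proxy}]
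Suppose that $\theta$ is compatible. Then \eqref{eq:rates} holds by Theorem~\ref{thm:rates}. Let $\Phi$ be the affine map into signed measures for which $\Phi(\alpha_d)$ is the distribution of $D^*$ given $D=d$. Then $F_z=E\{\Phi(\alpha_D)\mid Z'=z\}=\Phi(\bar d_z)$. The affine maps $\Phi$ and $F$ agree at $\bar d_0\neq\bar d_1$, so $\Phi=F$ and $\alpha_d\in I_D$. Likewise, $Y^*$ has distribution $G(\beta_y)$ given $Y=y$, and $\beta_y\in I_Y$.

Given $Z'=z$, the pair $(\alpha_D,\beta_Y)$ has means $(\bar d_z,\bar y_z)$ and covariance $\gamma_z$. Therefore
\begin{equation}\label{eq:expand}
E\{F(\alpha_D)\otimes G(\beta_Y)\mid Z'=z\}=F_z\otimes G_z+\gamma_z\dot F\otimes\dot G .
\end{equation}
The left side is $P_z$, which proves \eqref{eq:tensor}.

Conversely, take the true distribution supplied by Theorem~\ref{thm:rates}. Draw $D^*$ and $Y^*$ independently from the probability measures $F(\alpha_D)$ and $G(\beta_Y)$. The induced $D'$ and $Y'$ have error rates $\theta$. By \eqref{eq:expand} and \eqref{eq:tensor}, the construction reproduces $P_z$.
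\end{proof}

\section{Strong monotonicity}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\pi=\pr(U=c)$ and $\omega_z=\pr(Z=1\mid Z'=z)$. Let $\mu_z=\beta_0+r_YE(Y_z\mid U=c)$ and $\mu_n=\beta_0+r_YE(Y_0\mid U=n)$. Put
\[
\Delta=\mu_1-\mu_0=r_Y\tau_c,\qquad g=\pi\alpha_1+(1-\pi)\alpha_0,\qquad m=\pi\mu_0+(1-\pi)\mu_n .
\]
The model reproduces $(p_0,p_1)$ exactly when, for $z=0,1$,
\begin{equation}\label{eq:sm}
\bar d_z=\omega_zg,\qquad p_z(1,1)=\omega_z\{\pi\alpha_1\mu_1+(1-\pi)\alpha_0\mu_n\},\qquad \bar y_z=m+\omega_z\pi\Delta .
\end{equation}

First, we prove necessity and validity of the bounds. From \eqref{eq:sm}, $p_0(1,1)=\nu\bar d_0$, $g\ge\bar d_1$, $\pi\Delta=\tau_c'g>0$ and $m=\bar y_1-\tau_c'\bar d_1$. With $\rho=\pi\alpha_1/g\le1$, we also have $\nu=\rho\mu_1+(1-\rho)\mu_n$ and $\rho\Delta=\tau_c'\alpha_1$. Hence $\tau_c'\alpha_1\le\rho\mu_1\le\nu$, so $\alpha_1\le U_D^{\rm m}$. Each $\pr(D'=1\mid Y',Z')$ is an average of $Z\alpha_D\le\alpha_1$, so $M_D\le\alpha_1$. This gives $M_D\le U_D^{\rm m}$ and $\tau_c\ge\Delta\ge\tau_c'\alpha_1\ge\tau_c'M_D$.

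Next, $\nu-m=\rho\Delta+(\rho-\pi)(\mu_0-\mu_n)$ and $(\rho-\pi)\Delta=\tau_c'(\alpha_1-g)$. Dividing the first identity by $\tau_c'$ gives
\[
\zeta=\alpha_1+(\alpha_1-g)(\mu_0-\mu_n)/\Delta .
\]
If $\pi=1$, then $\zeta=\alpha_1=g\in[\bar d_1,U_D^{\rm m}]$, and the claimed upper bound is one. If $\pi<1$, then $\alpha_1>g$. The nonconstant affine map $\mu\mapsto\alpha_1+(\alpha_1-g)(\mu_0-\mu)/\Delta$ sends $(\mu_0,\mu_1,\mu_n)$ to $(\alpha_1,g,\zeta)$. Since $[\beta_0,\beta_1]$ contains $\mu_0$, $\mu_1$ and $\mu_n$,
\begin{equation}\label{eq:smup}
\tau_c=\frac{\Delta}{r_Y}\ \le\ \frac{\alpha_1-g}{\max(\alpha_1,\zeta)-\min(g,\zeta)} .
\end{equation}
The right side is $L/(L+e)$, where $L$ is the length of $[g,\alpha_1]$ and $e$ is its distance from $\zeta$. It does not decrease when the interval is enlarged to $[\bar d_1,U_D^{\rm m}]$. This proves the upper bound.

Second, we prove attainment. For any $\alpha_1\in[M_D,U_D^{\rm m}]$, set
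\[
\alpha_0=0,\quad \omega_z=\bar d_z/\bar d_1,\quad\pi=\bar d_1/\alpha_1,\quad \mu_1=\nu,\quad\mu_0=\nu-\tau_c'\alpha_1,\quad\mu_n=h_1(\alpha_1).
\]
Here $\pi\le1$ and $\mu_n\in[0,1]$ because $\alpha_1\ge M_D\ge\bar d_1$. Also $\mu_0\ge0$ because $\alpha_1\le U_D^{\rm m}$. Using $\gamma_1=\bar d_1(\nu-\bar y_1)$, we find $\pi\mu_1+(1-\pi)\mu_n=\bar y_1$, and \eqref{eq:sm} follows.

Any $[\beta_0,\beta_1]\subseteq[0,1]$ containing the three means completes the model. The choice $\alpha_1=M_D$ with $[\beta_0,\beta_1]=[0,1]$ attains the lower bound. The choice $\alpha_1=U_D^{\rm m}$ with the shortest such interval gives equality in \eqref{eq:smup} if $U_D^{\rm m}>\bar d_1$. If $U_D^{\rm m}=\bar d_1$, then $\gamma_1=0$, $\zeta=\bar d_1$ and $\mu_n=\mu_1$, and the same choice gives $\tau_c=1$. This family of models is connected, so all intermediate values occur.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Donly}]
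Now $Z'=Z$ and $Y'=Y$. Let $u=\bar d_1-\alpha_0$ and $v=\alpha_1-\bar d_1$, both positive because $\gamma_1>0$. Solving \eqref{eq:sm} gives
\[
\tau_c=\varepsilon(1+v/u),\qquad \mu_1=\bar y_1+\gamma_1/u,\qquad \mu_n=\bar y_1-\gamma_1/v,\qquad\mu_0=\mu_1-\tau_c .
\]
The constraints $\mu_1\le1$, $v\le1-\bar d_1$ and $\tau_c\le1$ yield \eqref{eq:Donly}.

For attainment, take $u=\gamma_1/(1-\bar y_1)\le\bar d_1$ and $v=\min\{1-\bar d_1,\,u(1-\varepsilon)/\varepsilon\}$. Then $\mu_1=1$ and $\mu_0\in[0,1]$. Both terms in the minimum are at least $\gamma_1/\bar y_1$: the first because $\bar d_1+\gamma_1/\bar y_1$ is a probability, and the second because $\varepsilon\le\bar y_1$. Hence $\mu_n\in[0,1]$.
\end{proof}

\section{Dependent measurement errors}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
First, we reduce to perfect compliance. Consider any compatible model, and let $q_z$ be as in Lemma~\ref{lem:z}. Put $w(1,y)=q_0(1,y)$ and $w(0,y)=q_1(0,y)$. By that lemma,
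\[
q_z(d,y)=w(d,y)+\pi\,1(d=z)\,\nu_z(y),
\]
where $\pi>0$ and the $\nu_z$ are probability distributions with $\nu_1(1)-\nu_0(1)=\tau_c$.

Let $Q_z^{dy}$ be the distribution of $(D',Y')$ given $(Z',D,Y)=(z,d,y)$. By Assumption~\ref{as:dep} it has means $(\alpha_d,\beta_y)$. On a null event, choose any distribution with these means. Define the probability distributions
\[
L_z^y=\sum_{d,k}w(d,k)Q_z^{dk}+\pi Q_z^{zy}.
\]
Then $p_z=\sum_y\nu_z(y)L_z^y$. The mean of $D'$ under $L_z^y$ does not depend on $y$, so it equals $\bar d_z$. The mean of $Y'$ is $\tilde\beta_y=\sum_{d,k}w(d,k)\beta_k+\pi\beta_y$, which does not depend on $z$, and $\tilde\beta_1>\tilde\beta_0$. It follows that $\varepsilon=\tau_c(\tilde\beta_1-\tilde\beta_0)$ and that, with $(s,t)=(\tilde\beta_0,1-\tilde\beta_1)$,
\begin{equation}\label{eq:mix}
\begin{gathered}
0\le s\le\bar y_0,\qquad 0\le t\le1-\bar y_1,\\
\text{each $p_z$ is a mixture of two distributions with means $(\bar d_z,s)$ and $(\bar d_z,1-t)$.}
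\end{gathered}
\end{equation}

Conversely, suppose that \eqref{eq:mix} holds. Set $Z'=D=Z$, let $Y_z$ label the mixture component of $p_z$, and draw $(D',Y')$ from that component. Assumptions~\ref{as:iv} and~\ref{as:dep} hold with $\theta=(\bar d_0,\bar d_1,s,1-t)$, and $\tau_c=\varepsilon/(1-s-t)$. Also $(D',Y')\ind Z\mid(D,Y)$, because $Z=D$. With or without this last condition, the identified set is therefore $\{\varepsilon/(1-s-t):\eqref{eq:mix}\text{ holds}\}$.

Second, we solve the mixture condition. Fix $z$, drop it from the notation, and write $p_{dy}=p_z(d,y)$. The weight on the second component must be $\rho=(\bar y-s)/(1-s-t)$. A distribution with means $(\bar d,\beta)$ can give the cell $(1,1)$ any mass between $\beta-\min(1-\bar d,\beta)$ and $\min(\bar d,\beta)$. Hence the mixture exists if and only if
\begin{equation}\label{eq:frechet}
p_{11}\le(1-\rho)\min(\bar d,s)+\rho\min(\bar d,1-t)
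\end{equation}
and the same inequality holds with $D'$ replaced by $1-D'$.

Put $u=p_{11}-s$ and $v=p_{00}-t$. We claim that \eqref{eq:frechet} is equivalent to $u^+v^+\le p_{10}p_{01}$. If $\bar d\le s$, then \eqref{eq:frechet} holds and $u\le0$. If $\bar d\ge1-t$, then \eqref{eq:frechet} holds and $v\le0$. In the remaining case $s<\bar d<1-t$, it reads $u(1-s-t)\le(\bar d-s)(\bar y-s)$, that is,
\[
u(u+v+p_{10}+p_{01})\le(u+p_{10})(u+p_{01}),\qquad\text{or equivalently}\qquad uv\le p_{10}p_{01}.
\]
In this case $u>-p_{10}$ and $v>-p_{01}$, so the inequality is automatic unless both $u$ and $v$ are positive. This proves the claim.

The companion inequality is $(p_{01}-s)^+(p_{10}-t)^+\le p_{00}p_{11}$. Since $\gamma=p_{11}p_{00}-p_{10}p_{01}$, it is automatic when $\gamma\ge0$, and \eqref{eq:frechet} is automatic when $\gamma<0$. The mixture condition in \eqref{eq:mix} is thus
\begin{equation}\label{eq:hyp}
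(a_z-s)^+(b_z-t)^+\le c_z\qquad(z=0,1).
\end{equation}
For $s,t\ge0$, this is equivalent to $t\ge\phi(s)$, and also to $s\ge\psi(t)$.

Third, we find the range of $s+t$. The corner $(\bar y_0,1-\bar y_1)$ satisfies \eqref{eq:hyp}, because $a_0\le\bar y_0$ and $b_1\le1-\bar y_1$. Increasing $s$ or $t$ preserves \eqref{eq:hyp}. So $s+t$ takes every value between its minimum and $1-\varepsilon$, and the upper bound on $\tau_c$ is one.

The feasible values of $s$ form the interval $[s_1,\bar y_0]$, and the smallest feasible $t$ for a given $s$ is $\phi(s)$. Since $\phi(s)=0$ for $s\ge\psi(0)$, it suffices to minimize the continuous function $s+\phi(s)$ on $[s_1,s_2]$. In the interior of this interval $\phi>0$, so $\phi$ is the larger of the two functions $b_z-c_z/(a_z-s)^+$. Each is concave where it is finite, and the larger one can change only at a root of \eqref{eq:quad}. Thus $s+\phi(s)$ is concave between consecutive points of $\mathcal S$, and its minimum is $\sigma$.

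Finally, $\sigma=0$ if and only if $a_zb_z\le c_z$ for both $z$, that is, if and only if $\gamma_0=\gamma_1=0$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Angrist, J. D., Imbens, G. W. and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{J. Am. Statist. Assoc.} 91, 444--455.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Am. Statist. Assoc.} 92, 1171--1176.

Ban, K., K\'edagni, D. and Acerenza, S. (2021, since revised). Local average and marginal treatment effects with a misclassified treatment. arXiv:2105.00358.

Chalak, K. (2017). Instrumental variables methods with heterogeneity and mismeasured instruments. \emph{Econometric Theory} 33, 69--104.

DiTraglia, F. J. and Garc\'ia-Jimeno, C. (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. \emph{J. Econometrics} 209, 376--390.

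Duarte, G., Finkelstein, N., Knox, D., Mummolo, J. and Shpitser, I. (2024). An automated approach to causal inference in discrete settings. \emph{J. Am. Statist. Assoc.} 119, 1778--1793.

Finkelstein, N., Adams, R., Saria, S. and Shpitser, I. (2021). Partial identifiability in discrete data with measurement error. \emph{Proc. Uncertainty in Artificial Intelligence}. arXiv:2012.12449.

Henry, M., Kitamura, Y. and Salani\'e, B. (2014). Partial identification of finite mixtures in econometric models. \emph{Quantitative Economics} 5, 123--144.

Hirano, K., Imbens, G. W., Rubin, D. B. and Zhou, X.-H. (2000). Assessing the effect of an influenza vaccine in an encouragement design. \emph{Biostatistics} 1, 69--88.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.

IMPROVE Trial Investigators (2014). Endovascular or open repair strategy for ruptured abdominal aortic aneurysm: 30 day outcomes from IMPROVE randomised trial. \emph{BMJ} 348, f7661.

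Jiang, Z. and Ding, P. (2020). Measurement errors in the binary instrumental variable model. \emph{Biometrika} 107, 238--245. arXiv:1906.02030.

Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica} 83, 2043--2063.

Kristensen, P. (1992). Bias from nondifferential but dependent misclassification of exposure and outcome. \emph{Epidemiology} 3, 210--215.

Sommer, A. and Zeger, S. L. (1991). On estimating efficacy from clinical trials. \emph{Statist. Med.} 10, 45--52.

Tommasi, D. and Zhang, L. (2024). Bounding program benefits when participation is misreported. \emph{J. Econometrics} 238, 105556.

Ura, T. (2018). Heterogeneous treatment effects with mismeasured endogenous treatment. \emph{Quantitative Economics} 9, 1335--1370.

\endgroup
\end{document}
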